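\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Err}{\operatorname{Err}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the KdV limit of the FPU system]{A short proof of the low-regularity Korteweg-de Vries limit of the Fermi-Pasta-Ulam system}
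\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koch and Liu proved that the infinite Fermi-Pasta-Ulam (FPU) system is approximated by two counter-propagating Korteweg-de Vries (KdV) waves, locally in time for data in $H^s$ with $s>-\frac34$, and globally in time for data in $L^2$. We give a short proof of this theorem, under slightly weaker hypotheses. Two trigonometric inequalities reduce all quadratic interactions on the lattice, including aliased and counter-propagating ones, to one bilinear estimate in Bourgain spaces. Its proof rests on the Cauchy-Schwarz inequality and has two cases. The theorem then follows by inserting the truncated KdV waves into the lattice equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fermi-Pasta-Ulam system}

The Fermi-Pasta-Ulam (FPU) system models a chain of identical masses joined by nonlinear springs. The elongation $r(t,n)$ of the $n$-th spring obeys
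\begin{equation}\label{FPU}
\dt^2 r(n)=V'(r(n+1))-2V'(r(n))+V'(r(n-1)),\qquad n\in\Z,
\end{equation}
where $V$ is the potential of a spring.

Zabusky and Kruskal \cite{ZK} related long waves of small amplitude in \eqref{FPU} to the Korteweg-de Vries (KdV) equation. Schneider and Wayne \cite{SW} justified the approximation by two counter-propagating KdV waves for regular, localized data. Hong, Kwak, and Yang \cite{HKY} obtained it on short time intervals for data in $H^s$ with $s>\frac34$. They asked whether one can reach $L^2$, where the Hamiltonian provides a global bound.

Koch and Liu \cite{KL} answered this question, after treating the Toda lattice in \cite{KLToda}. They proved the limit on arbitrary time intervals for $s=0$, and on short intervals for $s>-\frac34$. Independently, Hong and Jang \cite{HJ} proved a long-time approximation in $L^2$ for data in $H^s$ with $0<s\le1$. To our knowledge, the argument in \cite{KL} is the only one so far that covers $s\le0$. The purpose of this paper is to give a simpler proof of its main result, \cite[Theorem~1.2]{KL}.

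\subsection{Continuum limit for the FPU system}

We use the standard normalization
\[
V\in C^4(\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=V'''(0)=1,
\]
and set
\[
m_V:=\max\Big(1,\sup_{|y|\le1}|V'''(y)|\Big),\qquad M_V:=1+\sup_{|y|\le1}|V^{(4)}(y)|.
\]
For $0<h\le1$, let $\nb_hf(x):=h^{-1}\big(f(x+\frac h2)-f(x-\frac h2)\big)$, so that $\Delta_h:=\nb_h^2$ is the discrete Laplacian on $h\Z$. The function $r^h(t,x):=h^{-2}r(h^{-3}t,h^{-1}x)$ solves the scaled FPU system
\begin{equation}\label{FPUh}
\dt^2r^h=h^{-6}\Delta_hV'(h^2r^h)\quad\text{on }\R\times h\Z,\qquad (r^h,\dt r^h)|_{t=0}=(r_0^h,r_1^h).
\end{equation}
We compare $r^h$ with $S_+u_++S_-u_-$, where $S_\pm u(t,x):=u(t,x\mp h^{-2}t)$ and
\begin{equation}\label{KdV}
\dt u_\pm\pm\tfrac1{24}\dx^3u_\pm\pm\tfrac14\dx(u_\pm^2)=0,\qquad u_\pm|_{t=0}=u_{\pm,0}.
\end{equation}
All data and solutions are real-valued.

Each point of $h\Z$ is given mass $h$. We write $|\nb_h|:=(-\Delta_h)^{\frac12}$ and $\|f\|_{H^a(h\Z)}:=\|(1-\Delta_h)^{\frac a2}f\|_{L^2(h\Z)}$. Let $\BB$ be the space of functions in $L^2(\R)$ with frequencies in $[-\frac\pi h,\frac\pi h]$. For $f\in L^2(h\Z)$, let $\EE f$ be the element of $\BB$ that equals $f$ on $h\Z$. By Parseval's identity, $\EE:L^2(h\Z)\to\BB$ is unitary. The size of the lattice data is measured by
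\[
D_a:=\|r_0^h\|_{H^a(h\Z)}+\|h^2|\nb_h|^{-1}r_1^h\|_{H^a(h\Z)}.
\]
The following proposition is the scaled form of \cite[Proposition~1.1]{KL}. We include its proof.

\begin{proposition}[Global solutions of the FPU system]\label{PROP:GWP}
Suppose that
\begin{equation}\label{hcond}
h^{\frac32}D_0\le\frac1{20m_V}.
\end{equation}
Then \eqref{FPUh} has a unique solution $r^h\in C(\R;L^2(h\Z))$. It satisfies $h^2|r^h|\le1$ and
\begin{equation}\label{L2bd}
\|r^h(t)\|_{L^2(h\Z)}+\|h^2|\nb_h|^{-1}\dt r^h(t)\|_{L^2(h\Z)}\le2D_0,\qquad t\in\R.
\end{equation}
\end{proposition}

We now state the main theorem. Constants may depend on $s$ and $\dl$ without mention, but never on $h$.

\begin{theorem}[Continuum limit for the FPU system]\label{THM:main}
Let $-\frac34<s\le0$, $0<\dl<\frac32+2s$, and $0<h\le1$. Assume \eqref{hcond}, let $r^h$ solve \eqref{FPUh}, and set $r^h_{\pm,0}:=\frac12(\EE r_0^h\mp h^2\nb_h^{-1}\EE r_1^h)$. Suppose that, for some $C_1,C_2>0$,
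\begin{equation}\label{data}
D_s+\sum_\pm\|u_{\pm,0}\|_{H^s(\R)}\le C_1,\qquad
\sum_\pm\|r^h_{\pm,0}-u_{\pm,0}\|_{H^{s-\dl}(\R)}\le C_2h^{\frac25\dl}.
\end{equation}
Denote by $\Err(t)$ the larger of the $H^{s-\dl}(\R)$-norms, at time $t$, of
\[
\EE r^h-S_+u_+-S_-u_-\qquad\text{and}\qquad h^2\nb_h^{-1}\EE\dt r^h-S_-u_-+S_+u_+.
\]

\noindent\textup{(i) (Local-in-time limit)} There is $T=T(C_1,M_V)>0$ such that \eqref{KdV} has a unique solution in the space $Y^{s,b}_\pm([-T,T])\subset C([-T,T];H^s(\R))$ defined in Section~\ref{SEC:note}, and
\[
\sup_{|t|\le T}\Err(t)\le\min\big(2C_1,\wt Ch^{\frac25\dl}\big),\qquad\wt C=\wt C(C_1,C_2,M_V).
\]

\noindent\textup{(ii) (Global-in-time limit)} Let $s=0$, and let $u_\pm\in C(\R;L^2(\R))$ be the global solution of \eqref{KdV}. There are $C=C(C_1,M_V)$ and $\wt C=\wt C(C_1,C_2,M_V)$ such that, for every $T>0$,
\[
\sup_{|t|\le T}\Err(t)\le\min\big(2C_1,e^{CT}\wt Ch^{\frac25\dl}\big).
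\]
\end{theorem}

Theorem~\ref{THM:main} contains \cite[Theorem~1.2]{KL}. That theorem assumes in addition that $V\in C^5$, that the initial error is at most $C_2h^\dl$, and that $\dl\le1$, with $\dl=1$ in part~(ii).

The proof in \cite{KL} is set in $U^p$- and $V^p$-spaces and combines Strichartz, local smoothing, maximal function, and bilinear estimates. The quadratic term is split into six interactions, according to the directions of the waves and the presence of aliasing. Each has its own dyadic analysis with six to eight cases, and a seventh such analysis compares the FPU and Airy propagators. Two observations let us avoid these steps.

First, the six interactions can be estimated together. Reversing the direction of a wave adds $\pi$ to its angle $\frac{h\xi}2$, and aliasing adds $\pm\pi$ to the sum of the three angles. Every interaction is thus described by three angles whose sum lies in $\pi\Z$. For all such angles, the resonance and transversality identities of KdV remain true as inequalities (Lemma~\ref{LEM:trig}). This yields one bilinear estimate for all interactions (Proposition~\ref{PROP:bil}), with no dyadic decomposition.

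Second, this estimate need not gain a power of $h$. We truncate the KdV waves at frequency $h^{-\frac25}$ and insert them into the lattice equation. A gain is then required only for their residual and for the cubic remainder. The truncated waves produce no aliasing, and the difference of the two dispersion relations acts on them as a bounded multiplier. We treat this difference as a forcing term, so that the two propagators are never compared.

Several ingredients come from earlier work. The splitting of $r^h$ into two waves and the use of Bourgain spaces for the FPU system are from \cite{HKY}, where bilinear estimates are proved for $s\ge0$. The cutoff $h^{-\frac25}$, below which the two Bourgain norms are equivalent, was introduced by Hong and Yang \cite{HY} for the Boussinesq equation and applied to the FPU system in \cite{HJ}. Both papers pass through an auxiliary truncated equation, whereas we estimate a residual as in \cite{SW}. Hong and Jang also derive their several bilinear estimates from a common integral bound. From \cite{KL} we take the use of $\EE$ and the idea of measuring the error in $H^{s-\dl}$ by an estimate with two different regularities. The Cauchy-Schwarz method is that of Kenig, Ponce, and Vega \cite{KPV}, written with the multiplier norms of Tao \cite{Tao}. The first bound in Lemma~\ref{LEM:weights} is a lattice version of Gr\"unrock's bilinear Airy estimate \cite{Gr}.

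We quote two results without proof: the standard linear estimates in Lemma~\ref{LEM:lin}, and the $L^2$ theory of KdV that is implicit in the statement of part~(ii). The latter says that for $u_{\pm,0}\in L^2(\R)$, equation \eqref{KdV} has a solution in $C(\R;L^2)$ with constant $L^2$-norm \cite{Bo}, and that this solution is unique in $C([-T,T];L^2)$ for each $T>0$ \cite{Zh}.

\begin{remark}
The KdV equation is displayed in \cite{KL} with the opposite sign of the quadratic term. This is a misprint. The integral equation used in the proof there corresponds to \eqref{KdV}, which is also the equation in \cite{HJ}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{SEC:note} fixes the notation and the function spaces. In Section~\ref{SEC:ref}, we diagonalize the FPU system and compute the residual. Proposition~\ref{PROP:GWP} is proved in Section~\ref{SEC:GWP}, the multilinear estimates in Section~\ref{SEC:est}, and Theorem~\ref{THM:main} in Section~\ref{SEC:conv}.

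\section{Notations and function spaces}\label{SEC:note}

\subsection{Notations}

We write $\jb y=(1+y^2)^{\frac12}$, and $\wt u(\tau,\xi)$ for the space-time Fourier transform. Implicit constants in $\les$, $\ges$, and $\sim$ depend only on $s$ and $\dl$. We fix
\[
\eps:=\tfrac1{12}\big(\tfrac32+2s-\dl\big),\qquad b:=\tfrac12+\tfrac\eps2,\qquad c:=\tfrac12-\eps,\qquad q:=4c-1=1-4\eps.
\]
Then $0<\eps<\frac18$ and $\frac12<q<1$. Since $3c=\frac98-\frac s2+\frac\dl4$, we also have
\begin{equation}\label{ccond}
3c\ge\max\big(1,\ \dl-2s,\ \tfrac34-s\big).
\end{equation}

Let $K:=h^{-\frac25}$, so that $1\le K\le h^{-1}$ and the desired rate is $K^{-\dl}$. Let $P_{\le n}$ be the sharp projection onto $|\xi|\le n$, and $P:=P_{\le K}$. The symbol of $\nb_h$ is $ik(\xi)$, where
\[
k(\xi):=\tfrac2h\sin\tfrac{h\xi}2,\qquad\tfrac2\pi|\xi|\le|k(\xi)|\le|\xi|\quad\text{for }|\xi|\le\tfrac\pi h.
\]
Taylor's theorem gives $|k(\xi)-\xi|\le h^2|\xi|^3$ and
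\begin{equation}\label{rho}
h^{-2}k(\xi)=h^{-2}\xi-\tfrac1{24}\xi^3+\rho(\xi),\qquad|\rho(\xi)|\le h^2|\xi|^5=(|\xi|/K)^5.
\end{equation}

For a continuous function $f$ on $\R$, we write $\EE f$ for $\EE(f|_{h\Z})$. A frequency shift by $\frac{2\pi}h$ does not change values on $h\Z$. Hence, for $f,g\in\BB$,
\begin{equation}\label{alias}
\widehat{\EE(fg)}(\xi)=\sum_{\nu=-1}^1\widehat{fg}\big(\xi+\tfrac{2\pi\nu}h\big),\qquad|\xi|\le\tfrac\pi h.
\end{equation}
If $f$ and $g$ have frequencies in $[-K,K]$, then $\EE(fg)=fg$, because $2K<\frac\pi h$.

\subsection{Bourgain spaces}

For a real, odd, continuous function $\omega$, let $X^{a,d}_\omega$ be the space with norm
\[
\|u\|_{X_\omega^{a,d}}:=\big\|\jb\xi^a\jb{\tau+\omega(\xi)}^d\,\wt u(\tau,\xi)\big\|_{L^2(\R^2)}.
\]
For an interval $I$, the space $X^{a,d}_\omega(I)$ consists of the restrictions to $I\times\R$, normed by the infimum over all extensions. Since $\omega$ is odd, it suffices to use real extensions of real functions. The next lemma is standard; see \cite[Section~2, in particular Lemma~2.1]{GTV}, and note that $1-b-c=\frac\eps2$.

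\begin{lemma}\label{LEM:lin}
Let $a\in\R$, $0<T\le1$, and let $I\subset[-T,T]$ be a closed interval containing $0$. Let $U(t)=e^{-it\omega(D)}$, where $D=-i\dx$. With constants independent of $\omega$, $I$, and $T$,
\begin{gather*}
\|u\|_{C(I;H^a)}\les\|u\|_{X^{a,b}_\omega(I)},\qquad\|U(t)f\|_{X^{a,b}_\omega(I)}\les\|f\|_{H^a},\\
\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{X^{a,b}_\omega(I)}\les T^{\frac\eps2}\|F\|_{X^{a,-c}_\omega(I)}.
\end{gather*}
\end{lemma}

We use two families of such spaces. The FPU space $X^{a,d}_\pm$ has $\omega=\pm h^{-2}k(\xi)$, and its elements are required to have frequencies in $[-\frac\pi h,\frac\pi h]$. The KdV space $Y^{a,d}_\pm$ has $\omega=\mp\frac1{24}\xi^3$. We have $\wt{S_\pm u}(\tau,\xi)=\wt u(\tau\pm h^{-2}\xi,\xi)$, and $|\rho|\le32$ on $[-2K,2K]$. Therefore, as in \cite{HY,HJ},
\begin{equation}\label{equiv}
\|S_\pm u\|_{X^{a,d}_\pm}\sim\|u\|_{Y^{a,d}_\pm}\qquad\text{if $|d|\le1$ and $u$ has frequencies in $[-2K,2K]$.}
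\end{equation}

\section{Reformulation of the equations}\label{SEC:ref}

Since $h^2|r^h|\le1$ by Proposition~\ref{PROP:GWP}, we may change $V$ outside $[-1,1]$ so that $|V^{(4)}|\le M_V$ on $\R$. Define $R$ by
\[
V'(h^2y)=h^2y+\tfrac12h^4\big(y^2+R(y)\big).
\]
Then $R(0)=0$, and $|R'(y)|\le M_Vh^2y^2$ by Taylor's theorem. Thus
\begin{equation}\label{Rlip}
|R(y)-R(z)|\le M_Vh^2(y^2+z^2)|y-z|.
\end{equation}
Set $r_\pm:=\frac12(\EE r^h\mp h^2\nb_h^{-1}\EE\dt r^h)$, so that
\begin{equation}\label{decomp}
\EE r^h=r_++r_-,\qquad h^2\nb_h^{-1}\EE\dt r^h=r_--r_+.
\end{equation}
For any pair $f_\pm$, we write $\mathbf f=(f_+,f_-)$ and $f=f_++f_-$. With this convention, \eqref{FPUh} becomes
\begin{equation}\label{sys}
(\dt\pm h^{-2}\nb_h)r_\pm=\mp\tfrac14\nb_h\EE\big(r^2+R(r)\big).
\end{equation}
For fixed $h$, this is a locally Lipschitz ODE for real pairs in $\BB\times\BB$, so its solutions are unique.

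Given solutions $u_\pm$ of \eqref{KdV}, our approximate solution is
\[
v_\pm:=S_\pm Pu_\pm.
\]
By \eqref{rho}, $(\dt\pm h^{-2}\nb_h)S_\pm=S_\pm\big(\dt\pm\frac1{24}\dx^3\pm i\rho(D)\big)$. Also, $\EE(v^2)=v^2=v_\pm^2+(2v_\pm+v_\mp)v_\mp$. Hence
\begin{equation}\label{veq}
(\dt\pm h^{-2}\nb_h)v_\pm=\mp\tfrac14\nb_h\EE(v^2)\pm E_\pm,
\end{equation}
with the residual
\begin{equation}\label{res}
\begin{split}
E_\pm:={}&S_\pm\Big(i\rho(D)Pu_\pm+\tfrac14(\nb_h-P\dx)\big((Pu_\pm)^2\big)-\tfrac14P\dx\big(u_\pm^2-(Pu_\pm)^2\big)\Big)\\
&+\tfrac14\nb_h\big((2v_\pm+v_\mp)v_\mp\big).
\end{split}
\end{equation}
For $s<0$, the term $\dx(u_\pm^2)$ is defined by Corollary~\ref{COR:KdV} below.

\section{Global bound for the FPU system}\label{SEC:GWP}

\begin{proof}[Proof of Proposition~\ref{PROP:GWP}]
Undoing the scaling multiplies both norms in \eqref{L2bd} by $h^{\frac32}$. We may therefore take $h=1$ and drop the superscript. Let $p_0\in\ell^2$ solve $p_0(n+1)-p_0(n)=r_1(n)$, so that $\|p_0\|_{\ell^2}=\||\nb_1|^{-1}r_1\|_{\ell^2}$. The system
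\[
\dt r(n)=p(n+1)-p(n),\qquad\dt p(n)=V'(r(n))-V'(r(n-1))
\]
is a locally Lipschitz ODE in $\ell^2\times\ell^2$. Its solution with data $(r_0,p_0)$ solves \eqref{FPU}, and $\|p\|_{\ell^2}=\||\nb_1|^{-1}\dt r\|_{\ell^2}$. Uniqueness for \eqref{FPU} holds because it is itself a locally Lipschitz second-order ODE in $\ell^2$.

The Hamiltonian $H=\sum_n\big(\frac12p(n)^2+V(r(n))\big)$ is $C^1$ on $\ell^2\times\ell^2$, and summation by parts shows that it is conserved. Put $y:=(\|r\|_{\ell^2}^2+\|p\|_{\ell^2}^2)^{\frac12}$. As long as $y\le m_V^{-1}$, we have $|r(n)|\le1$ for all $n$, and
\[
|2H-y^2|\le\tfrac13m_Vy^3\le\tfrac13y^2.
\]
It follows that $y(t)\le\sqrt2\,y(0)\le\sqrt2D_0<m_V^{-1}$. By continuity, this bound persists and the solution is global. Finally, $\|r\|_{\ell^2}+\|p\|_{\ell^2}\le\sqrt2\,y\le2D_0$.
\end{proof}

\section{Key multilinear estimates}\label{SEC:est}

All expressions estimated in this section are local in time. By taking extensions, the estimates therefore also hold on any time interval.

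\subsection{Resonance and transversality}

Fix signs $\iota_1,\iota_2,\iota_3\in\{+,-\}$ and $\nu\in\{-1,0,1\}$. Let $\Gamma$ be the set of $(\tau_j,\xi_j)_{j=1}^3$ with
\[
\tau_1+\tau_2+\tau_3=0,\qquad\xi_1+\xi_2+\xi_3=\tfrac{2\pi\nu}h,\qquad|\xi_j|\le\tfrac\pi h,
\]
equipped with Lebesgue measure in any two of the three pairs. On $\Gamma$, define
\[
k_j:=\iota_jk(\xi_j),\qquad\ld_j:=\tau_j+h^{-2}k_j,\qquad\Omega:=\ld_1+\ld_2+\ld_3=h^{-2}(k_1+k_2+k_3),
\]
and let $N:=\max_j|k_j|$ and $\mu:=\min_j|k_j|$. The setting is symmetric, so the next two lemmas remain true when the indices are permuted.

\begin{lemma}\label{LEM:trig}
Let $\Omega'$ be the derivative of $\Omega$ in $\xi_1$ at fixed $\xi_3$. For all signs and all $\nu$,
\begin{equation}\label{trig}
8|\Omega|\ge|k_1k_2k_3|,\qquad8|\Omega'|\ge|k_3(k_1-k_2)|.
\end{equation}
Moreover, $|k_3|\le|k_1|+|k_2|$, so at least two of the $|k_j|$ are $\ge\frac N2$. Finally,
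\begin{equation}\label{dich}
|k_1-k_2|\le\tfrac N4\quad\Longrightarrow\quad|k_1+k_2|\ges N\ \text{ and }\ |\Omega|\ges N^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_j=\frac{h\xi_j}2$ if $\iota_j=+$, and $\theta_j=\frac{h\xi_j}2+\pi$ if $\iota_j=-$. Then $k_j=\frac2h\sin\theta_j$, and $\theta_1+\theta_2+\theta_3$ is a fixed multiple of $\pi$. Thus $k_3=\frac{2\kappa}h\sin(\theta_1+\theta_2)$ with a fixed $\kappa=\pm1$, which gives $|k_3|\le|k_1|+|k_2|$.

Put $\alpha=\frac12(\theta_1+\theta_2)$ and $\beta=\frac12(\theta_1-\theta_2)$. Then
\begin{equation}\label{angles}
\begin{gathered}
k_1+k_2=\tfrac4h\sin\alpha\cos\beta,\qquad k_1-k_2=\tfrac4h\cos\alpha\sin\beta,\qquad k_3=\tfrac{4\kappa}h\sin\alpha\cos\alpha,\\
k_1k_2=\tfrac4{h^2}(\cos^2\beta-\cos^2\alpha),\qquad\Omega=\tfrac4{h^3}\sin\alpha\,(\cos\beta+\kappa\cos\alpha).
\end{gathered}
\end{equation}
At fixed $\xi_3$, the angle $\alpha$ is constant and $d\beta=\frac h2\,d\xi_1$, so $\Omega'=-2h^{-2}\sin\alpha\sin\beta$. Hence
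\[
k_1k_2k_3=4\kappa\cos\alpha\,(\cos\beta-\kappa\cos\alpha)\,\Omega,\qquad k_3(k_1-k_2)=-8\kappa(\cos\alpha)^2\,\Omega',
\]
and \eqref{trig} follows.

Suppose that $|k_1-k_2|\le\frac N4$. Since $\max(|k_1|,|k_2|)\ge\frac N2$, we get $|k_1+k_2|\ge\frac34N$ and $|k_1k_2|\ge\frac18N^2$. If $|k_3|\ge\frac N2$, then \eqref{trig} gives $|\Omega|\ges N^3$. Otherwise $|\Omega|\ge\frac14h^{-2}N\ges N^3$, because $N\le\frac2h$.
\end{proof}

For a function $M\ge0$ on $\Gamma$, let $[M]$ be the best constant in
\[
\int_\Gamma M\prod_{j=1}^3f_j(\tau_j,\xi_j)\le[M]\prod_{j=1}^3\|f_j\|_{L^2(\R^2)},\qquad f_j\ge0.
\]
This quantity is monotone and subadditive in $M$. Let $w_1,w_2>0$ and $w_3\ge0$ be even functions of $(\tau,\xi)$. By \eqref{alias} and duality, functions with frequencies in $[-\frac\pi h,\frac\pi h]$ satisfy
\begin{equation}\label{dual}
\big\|w_3\,\wt{\EE(u_1u_2)}\big\|_{L^2}\les\max_\nu\Big[\frac{w_3(\tau_3,\xi_3)}{w_1(\tau_1,\xi_1)w_2(\tau_2,\xi_2)}\Big]\,\|w_1\wt u_1\|_{L^2}\|w_2\wt u_2\|_{L^2}.
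\end{equation}
Here the multiplier may be restricted to the supports of $\wt u_1$ and $\wt u_2$.

Let $(d,p)$ be $(b,2b)$ or $(c,q)$. Splitting $\R$ into $|y|\le\frac{|\ld|}2$, $|y-\ld|\le\frac{|\ld|}2$, and the rest, we see that
\[
\int_\R\jb y^{-2d}\jb{\ld-y}^{-2d}\,dy\les\jb\ld^{-p}.
\]
Suppose that $M$ depends only on the $\xi_j$. Apply the Cauchy-Schwarz inequality in $(\tau_1,\xi_1)$ at fixed $(\tau_3,\xi_3)$, and then in $(\tau_3,\xi_3)$. Since $\ld_1+\ld_2=\Omega-\ld_3$, the last display bounds the resulting integral in $\tau_1$, and we obtain
\begin{equation}\label{CS}
\Big[\frac M{\jb{\ld_1}^d\jb{\ld_2}^d}\Big]^2\les\sup_{\xi_3,\ld}\int\frac{M^2\,d\xi_1}{\jb{\Omega-\ld}^p}.
\end{equation}

\begin{lemma}\label{LEM:weights}
We have
\[
\Big[\frac{|k_3(k_1-k_2)|^{\frac12}}{\jb{\ld_1}^b\jb{\ld_2}^b}\Big]\les1\qquad\text{and}\qquad\Big[\frac{|k_1+k_2|^{\frac14}}{\jb{\ld_1}^c\jb{\ld_2}^c}\Big]\les1.
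\]
\end{lemma}

\begin{proof}
We use \eqref{CS}. At fixed $\xi_3$, \eqref{angles} gives $\Omega=B\cos\beta+\text{const}$ with $B=4h^{-3}\sin\alpha$, and $\beta$ ranges over an interval of length at most $\pi$. If $B=0$, both numerators vanish. Otherwise $\Omega$ has at most two intervals of monotonicity, so \eqref{trig} yields
\[
\int\frac{|k_3(k_1-k_2)|}{\jb{\Omega-\ld}^{2b}}\,d\xi_1\le8\int\frac{|\Omega'|}{\jb{\Omega-\ld}^{2b}}\,d\xi_1\le16\int_\R\frac{dy}{\jb y^{2b}}\les1.
\]

For the second bound, choose $\beta_0\in[0,\pi]$ that minimizes $|B\cos\beta_0+\text{const}-\ld|$. For $\beta\in[0,\pi]$,
\[
|B\cos\beta+\text{const}-\ld|\ge|B||\cos\beta-\cos\beta_0|\ge2|B|\sin^2\tfrac{\beta-\beta_0}2\ges|B|(\beta-\beta_0)^2.
\]
We have $|k_1+k_2|\le h^2|B|$ and $d\xi_1=\frac2h\,d\beta$. As the cosine is even and periodic, and $q>\frac12$,
\[
\int\frac{|k_1+k_2|^{\frac12}}{\jb{\Omega-\ld}^q}\,d\xi_1\les|B|^{\frac12}\int_\R\frac{dy}{\jb{By^2}^q}\les1.\qedhere
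\]
\end{proof}

\subsection{The uniform bilinear estimate}

\begin{proposition}\label{PROP:bil}
Let $\sigma\in\{s,s-\dl\}$. For all signs $\iota_1,\iota_2,\iota_3$,
\[
\|\nb_h\EE(u_1u_2)\|_{X^{\sigma,-c}_{\iota_3}}\les\|u_1\|_{X^{\sigma,b}_{\iota_1}}\|u_2\|_{X^{s,b}_{\iota_2}}.
\]
\end{proposition}

\begin{proof}
For $\{i,j,l\}=\{1,2,3\}$, put
\[
W_j:=|k_j(k_i-k_l)|^{\frac12}+|k_i+k_l|^{\frac14},\qquad m:=\frac{|k_3|\jb{k_3}^\sigma}{\jb{k_1}^\sigma\jb{k_2}^s}.
\]
Since $b>c$, Lemma~\ref{LEM:weights} gives $[W_j\jb{\ld_i}^{-b}\jb{\ld_l}^{-b}]\les1$. By \eqref{dual} and $\jb{\xi_j}\sim\jb{k_j}$, it suffices to prove the pointwise bound
\begin{equation}\label{point}
\frac m{\jb{\ld_1}^b\jb{\ld_2}^b\jb{\ld_3}^c}\les\sum_{j=1}^3\frac{W_j}{\jb{\ld_i}^b\jb{\ld_l}^b}.
\end{equation}

\smallskip\noindent
{\bf Case 1:} $\min(|k_1|,|k_2|)\le1$.

Here $\jb{k_3}\sim\max(\jb{k_1},\jb{k_2})$. Since $\sigma\le s$, this gives $m\les|k_3|$, and it is enough to show that $|k_3|\les W_3$. This is clear if $|k_1-k_2|\ge\frac12|k_3|$. Otherwise, the relations
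\[
|k_3|\le|k_1|+|k_2|=\max(|k_1+k_2|,|k_1-k_2|)\le|k_1-k_2|+2
\]
imply $|k_3|\le|k_1+k_2|$ and $|k_3|\le4$. Thus $W_3\ge|k_3|^{\frac14}\ges|k_3|$.

\smallskip\noindent
{\bf Case 2:} $|k_1|,|k_2|>1$.

Choose $j$ so that $|\ld_j|$ is largest. Since $b>c$ and $3|\ld_j|\ge|\Omega|$,
\[
\jb{\ld_1}^b\jb{\ld_2}^b\jb{\ld_3}^c\ge\jb{\ld_i}^b\jb{\ld_l}^b\jb{\ld_j}^c\ges\jb{\ld_i}^b\jb{\ld_l}^b|\Omega|^c.
\]
Therefore \eqref{point} follows from
\begin{equation}\label{chain}
m\les N^{3c}\min(\mu,N^{\frac14})\les|\Omega|^cW_j.
\end{equation}

We start with the left inequality. If $|k_3|=\mu$, then $|k_1|\sim|k_2|\sim N$, and
\[
m\sim\mu\jb\mu^\sigma N^{-\sigma-s}\les\min\big(\mu N^{-\sigma-s},\ N^{-\sigma-s}+N^{1-s}\big).
\]
If $|k_3|>\mu$, then $\mu=\min(|k_1|,|k_2|)>1$ and the other two frequencies are comparable to $N$. Using $\sigma\le s$ and $0\le-s\le1$, we get
\[
m\les N\mu^{-s}\le\min(\mu N,N^{1-s}).
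\]
In both situations, the claim follows from \eqref{ccond}, since $N>1$ and $-\sigma-s\le\dl-2s$.

We turn to the right inequality. If $|k_i-k_l|\le\frac N4$, then \eqref{dich} gives $|\Omega|^cW_j\ges N^{3c+\frac14}$. Otherwise $W_j\ges(\mu N)^{\frac12}$, while $|\Omega|\ges\mu N^2$ by \eqref{trig}. Since $c<\frac12$ and $\mu\le N$,
\[
|\Omega|^cW_j\ges\mu^{\frac12+c}N^{\frac12+2c}\ge\mu N^{3c}.
\]
This proves \eqref{chain}.
\end{proof}

The corresponding estimate for KdV is a consequence. For $\sigma=s$, it is due to \cite{KPV}.

\begin{corollary}\label{COR:KdV}
Let $\sigma\in\{s,s-\dl\}$, $u_1\in Y_\pm^{\sigma,b}$, and $u_2\in Y_\pm^{s,b}$. Then the limit $\dx(u_1u_2):=\lim_{n\to\infty}\dx(P_{\le n}u_1\,P_{\le n}u_2)$ exists in $Y_\pm^{\sigma,-c}$, and
\[
\|\dx(u_1u_2)\|_{Y^{\sigma,-c}_\pm}\les\|u_1\|_{Y^{\sigma,b}_\pm}\|u_2\|_{Y^{s,b}_\pm}.
\]
\end{corollary}

\begin{proof}
By bilinearity, it suffices to prove the estimate when $u_1$ and $u_2$ have bounded frequencies. The statement does not involve $h$, so we may choose $h$ such that these frequencies lie in $[-K,K]$. Then $\EE(S_\pm u_1\,S_\pm u_2)=S_\pm(u_1u_2)$. Now apply Proposition~\ref{PROP:bil}, \eqref{equiv}, and $|k(\xi)|\sim|\xi|$.
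\end{proof}

\subsection{Estimates on the remainder and the residual}

We write $\mathbf X^a:=X^{a,b}_+\times X^{a,b}_-$ and $\mathbf Y^a:=Y^{a,b}_+\times Y^{a,b}_-$, each with the sum of the two norms.

\begin{lemma}\label{LEM:cubic}
For real pairs $\mathbf f,\mathbf g\in\mathbf X^s$,
\[
\big\|\nb_h\EE\big(R(f)-R(g)\big)\big\|_{X^{s,-c}_\pm}\les M_VK^{-\dl}\big(\|\mathbf f\|_{\mathbf X^s}^2+\|\mathbf g\|_{\mathbf X^s}^2\big)\|\mathbf f-\mathbf g\|_{\mathbf X^s}.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_4$ denote the norm of $L^4(\R\times h\Z)$. We first claim that
\begin{equation}\label{L4}
\|u\|_4\les\|u\|_{X_\pm^{-1/8,c}}.
\end{equation}
After splitting $u$ into two complex-valued parts, we may assume that its frequencies have one sign. We estimate $\|u\|_4^2=\|\EE(u^2)\|_{L^2(\R^2)}$ by \eqref{dual}, with $\iota_1=\iota_2$ and $w_3=1$. On the relevant set $k_1k_2\ge0$, so
\[
\jb{k_1}^{\frac18}\jb{k_2}^{\frac18}\les|k_1+k_2|^{\frac14}+\ind_{\{|\xi_1|\le1\}}.
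\]
Divided by $\jb{\ld_1}^c\jb{\ld_2}^c$, both terms have $[\,\cdot\,]\les1$: the first by Lemma~\ref{LEM:weights}, and the second directly by \eqref{CS}. This proves \eqref{L4}.

Let $\|w\|_{X^{-s,c}_\pm}\le1$. All frequencies are at most $\frac\pi h$, so \eqref{L4} gives
\[
\|\nb_hw\|_4\les h^{-\frac78-s},\qquad\|f\|_4\les h^{\min(0,s+\frac18)}\|\mathbf f\|_{\mathbf X^s},
\]
and likewise for $g$ and $f-g$. By the unitarity of $\EE$, \eqref{Rlip}, and H\"older's inequality,
\[
\Big|\iint\nb_h\EE\big(R(f)-R(g)\big)\,\overline w\,dx\,dt\Big|\le M_Vh^2\big(\|f\|_4^2+\|g\|_4^2\big)\|f-g\|_4\|\nb_hw\|_4.
\]
The total power of $h$ is $\min(\frac98-s,\frac32+2s)\ge\frac25\dl$. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{LEM:res}
For $\mathbf u\in\mathbf Y^s$, define $E_\pm$ by \eqref{res} with $v_\pm=S_\pm Pu_\pm$. Then
\[
\|E_\pm\|_{X_\pm^{s-\dl,-c}}\les K^{-\dl}\big(\|\mathbf u\|_{\mathbf Y^s}+\|\mathbf u\|_{\mathbf Y^s}^2\big).
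\]
\end{lemma}

\begin{proof}
The three terms to which $S_\pm$ is applied in \eqref{res} have frequencies in $[-2K,2K]$. By \eqref{equiv}, we may estimate them in $Y^{s-\dl,-c}_\pm$. Since $\dl<2$ and $h\le K^{-1}$, the symbol bounds of Section~\ref{SEC:note} give
\[
\ind_{\{|\xi|\le K\}}|\rho(\xi)|\le K^{-\dl}|\xi|^\dl,\qquad\big|k(\xi)-\ind_{\{|\xi|\le K\}}\xi\big|\le K^{-\dl}|\xi|^{1+\dl}.
\]
Hence the first two terms are bounded by $K^{-\dl}\|u_\pm\|_{Y^{s,b}_\pm}$ and $K^{-\dl}\|\dx((Pu_\pm)^2)\|_{Y^{s,-c}_\pm}$. Corollary~\ref{COR:KdV} with $\sigma=s$ controls the latter. For the third term, write $u_\pm^2-(Pu_\pm)^2=(u_\pm-Pu_\pm)(u_\pm+Pu_\pm)$. Then use Corollary~\ref{COR:KdV} with $\sigma=s-\dl$, together with
\[
\|u_\pm-Pu_\pm\|_{Y^{s-\dl,b}_\pm}\le K^{-\dl}\|u_\pm\|_{Y^{s,b}_\pm}.
\]

It remains to treat the last term in \eqref{res}. By \eqref{equiv}, $\|\mathbf v\|_{\mathbf X^s}\les\|\mathbf u\|_{\mathbf Y^s}$. It therefore suffices to show that
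\begin{equation}\label{cross}
\|\nb_h(v_1v_2)\|_{X^{0,-c}_{\iota_3}}\les K^{-\dl}\|v_1\|_{X^{s,b}_{\iota_1}}\|v_2\|_{X^{s,b}_{\iota_2}}
\end{equation}
when $\iota_2\ne\iota_3$ and $v_1,v_2$ have frequencies in $[-K,K]$. In \eqref{dual}, only $\nu=0$ contributes, and the multiplier is at most a constant times
\[
K^{1-2s}\,\ind_{\{|\xi_1|,|\xi_2|\le K\}}\jb{\ld_2}^{-c}\jb{\ld_3}^{-c}.
\]
We apply \eqref{CS} with the indices permuted, keeping $\xi_1$ fixed. Since $\iota_2\neq\iota_3$ and $\frac h2|\xi_j|\le hK\le1$,
\[
|\partial_{\xi_2}\Omega|=h^{-2}\big(\cos\tfrac{h\xi_2}2+\cos\tfrac{h\xi_3}2\big)\ge h^{-2}=K^5.
\]
Consequently,
\[
\int_{-K}^K\frac{d\xi_2}{\jb{\Omega-\ld}^q}\le\int_{-2K}^{2K}\frac{dy}{|K^5y|^q}\les K^{1-6q}.
\]
This proves \eqref{cross}, because $1-2s+\frac12(1-6q)=-\frac32-2s+12\eps=-\dl$.
\end{proof}

\section{Convergence of dynamics}\label{SEC:conv}

\subsection{Uniform bounds and local comparison}

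For solutions $\mathbf r$ of \eqref{sys} and $\mathbf u$ of \eqref{KdV}, define the total size and the distance by
\[
Q(t):=\sum_\pm\big(\|r_\pm(t)\|_{H^s}+\|u_\pm(t)\|_{H^s}\big),\qquad\eta(t):=\sum_\pm\|(r_\pm-S_\pm u_\pm)(t)\|_{H^{s-\dl}}.
\]

\begin{proposition}\label{PROP:loc}
For every $A>0$, there are $T_0\in(0,1]$ and $C_*\ge1$, depending only on $A$ and $M_V$, with the following property. Let $I=[-T_0,T_0]$, and let $r_\pm(0)\in\BB$ and $u_\pm(0)\in H^s$ be real data with $Q(0)\le A$. Then \eqref{sys} and \eqref{KdV} have unique solutions $\mathbf r\in\mathbf X^s(I)$ and $\mathbf u\in\mathbf Y^s(I)$, and
\begin{equation}\label{loc}
Q(t)\le2A,\qquad\eta(t)+K^{-\dl}\le C_*\big(\eta(0)+K^{-\dl}\big),\qquad t\in I.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1:} uniform bounds.

By Lemma~\ref{LEM:lin}, the free solutions have norm at most $C_0A$ in $\mathbf X^s(I)$ and $\mathbf Y^s(I)$, where $C_0\les1$. Consider the Duhamel term of \eqref{sys} on the ball of radius $2C_0A$ of real pairs in $\mathbf X^s(I)$. It vanishes at $0$. By Lemma~\ref{LEM:lin}, Proposition~\ref{PROP:bil} with $\sigma=s$, and Lemma~\ref{LEM:cubic}, its Lipschitz constant is
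\[
\les T_0^{\frac\eps2}(A+M_VA^2).
\]
By Corollary~\ref{COR:KdV}, the same holds for \eqref{KdV} in $\mathbf Y^s(I)$. For small $T_0$, the contraction principle gives solutions with
\begin{equation}\label{apriori}
\|\mathbf r\|_{\mathbf X^s(I)}+\|\mathbf u\|_{\mathbf Y^s(I)}\les A.
\end{equation}
After decreasing $T_0$, each of the two Duhamel terms has norm at most $\frac A2$ in $C(I;H^s\times H^s)$. The free flows preserve the $H^s$-norm, so $Q(t)\le2A$.

Uniqueness for \eqref{sys} was noted in Section~\ref{SEC:ref}. For two solutions of \eqref{KdV} in $\mathbf Y^s(I)$ with the same data, the Lipschitz bound shows that they agree on an interval whose length depends only on their norms. Repeating this finitely many times covers $I$.

\smallskip\noindent
{\bf Step 2:} the difference estimate.

Let $v_\pm=S_\pm Pu_\pm$ and $e_\pm:=r_\pm-v_\pm$. By \eqref{equiv} and \eqref{apriori}, $\|\mathbf v\|_{\mathbf X^s(I)}\les A$. Subtracting \eqref{veq} from \eqref{sys} gives
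\[
(\dt\pm h^{-2}\nb_h)e_\pm=\mp\tfrac14\nb_h\EE\big(e(r+v)\big)\mp\tfrac14\nb_h\EE R(r)\mp E_\pm.
\]
We estimate the three terms on the right by Proposition~\ref{PROP:bil} with $\sigma=s-\dl$, Lemma~\ref{LEM:cubic} with $\mathbf g=0$, and Lemma~\ref{LEM:res}, respectively. Lemma~\ref{LEM:lin} then yields
\[
\|\mathbf e\|_{\mathbf X^{s-\dl}(I)}\les\sum_\pm\|e_\pm(0)\|_{H^{s-\dl}}+T_0^{\frac\eps2}A\|\mathbf e\|_{\mathbf X^{s-\dl}(I)}+M_V(1+A)^3K^{-\dl}.
\]
The left side is finite, so the middle term can be absorbed when $T_0$ is small. Moreover, for $t\in I$,
\[
\Big|\eta(t)-\sum_\pm\|e_\pm(t)\|_{H^{s-\dl}}\Big|\le\sum_\pm\|(1-P)u_\pm(t)\|_{H^{s-\dl}}\le2AK^{-\dl}.
\]
Together with the embedding in Lemma~\ref{LEM:lin}, these two bounds complete the proof of \eqref{loc}.
\end{proof}

\subsection{Proof of the continuum limit}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $r_\pm$ be the waves associated with $r^h$ in Section~\ref{SEC:ref}. By uniqueness for \eqref{sys}, they coincide with the solutions in Proposition~\ref{PROP:loc}. From \eqref{decomp},
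\[
\Err(t)\le\eta(t)\le Q(t).
\]
Since $s\le0$ and $|k(\xi)|\le|\xi|$, we have $\|r^h_{\pm,0}\|_{H^s(\R)}\le\frac12D_s$. Thus \eqref{data} gives $Q(0)\le C_1$ and $\eta(0)\le C_2K^{-\dl}$. Part~(i) follows from Proposition~\ref{PROP:loc} with $A=C_1$, $T=T_0$, and $\wt C=C_*(1+C_2)$.

Now let $s=0$. By \eqref{L2bd} and the conservation of the $L^2$-norm for KdV, $Q(t)\le2C_1$ for all $t\in\R$. Take $T_0$ and $C_*$ from Proposition~\ref{PROP:loc} with $A=2C_1$. For any $t_0\in\R$, apply the proposition to the data $r_\pm(t_0)$ and $(S_\pm u_\pm)(t_0)$. By translation invariance and uniqueness, the corresponding solutions are $r_\pm(t_0+t,x)$ and $u_\pm(t_0+t,x\mp h^{-2}t_0)$. Hence
\[
\eta(t)+K^{-\dl}\le C_*\big(\eta(t_0)+K^{-\dl}\big)\qquad\text{whenever }|t-t_0|\le T_0.
\]
Iterating from $t_0=0$, we obtain
\[
\eta(t)\le C_*^{1+|t|/T_0}(1+C_2)h^{\frac25\dl},\qquad t\in\R.
\]
This proves part~(ii) with $C=1+T_0^{-1}\log C_*$ and $\wt C=C_*(1+C_2)$.
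\end{proof}

\end{document}
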